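\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,times,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}
\def\eps{\varepsilon}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\sH{\mathsf H}
\def\cB{\mathcal B}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\def\hx{\hat x}
\def\tD{\widetilde\Delta}
\def\de{\,\mathrm d}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\conv}{conv}

\title{Optimal Ultrametric Trees in Spherical Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

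\begin{document}
\maketitle

\begin{abstract}
Huang and Sellke showed that every spherical mixed $p$-spin model contains an ultrametric tree of pure states with branching number $e^{cN}$, where $c>0$ is an unspecified function of the overlap error $\delta$ and the energy error $\eps$. We find the best $c$ to leading order in $\eps$, for every mixture and every choice of levels. Branching $e^{cN}$ ways at overlap $q$ costs energy $c/x(q)$, where $x$ is the Parisi distribution function, and the costs of different levels add. We also reduce the overlap error of a $k$-ary tree to $O(\sqrt{\log k/N})$, and to zero for trees with up to a small multiple of $N$ leaves. For models that are not marginal, we show that the overlap error takes over from the energy error as the binding constraint at $\delta\approx\sqrt\eps$, up to a logarithmic factor.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

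\section{Introduction}

Let $\xi(t)=\sum_{p\ge1}\gamma_p^2t^p$, with $\gamma_p\ge0$ and $\xi(2)<\infty$. The spin glass with \textbf{mixture} $\xi$ is the centered Gaussian process $H_N$ with
\[
\E H_N(\sigma)H_N(\tau)=N\xi(R(\sigma,\tau)),\qquad R(\sigma,\tau)=\langle\sigma,\tau\rangle/N .
\]
We use $R$ as the inner product on $\mathbb R^N$, and write $|\sigma|=R(\sigma,\sigma)^{1/2}$ and $\cS(q)=\{|\sigma|^2=q\}$. By \cite{Tal06,Che13}, the free energy of $H_N$ under the uniform probability measure on $\cS(1)$ converges to
\[
\cP(\xi)=\min_x\frac12\Big\{\xi'(0)\hx(0)+\int_0^1\xi''\hx+\int_0^{\hat q}\frac1{\hx}+\log(1-\hat q)\Big\},\qquad \hx(q)=\int_q^1x .
\]
The minimum is over distribution functions on $[0,1]$ with $x(\hat q)=1$ for some $\hat q<1$. From now on $x$ is the minimizer and $\nu$ is the corresponding measure. Set
\[
F(q)=\xi'(q)-\int_0^q\hx^{-2},\qquad f(q)=\int_0^qF,\qquad
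E(q)=\frac12\Big\{\xi'(0)\hx(0)+\int_0^q\Big(\xi''\hx+\frac1{\hx}\Big)\Big\}.
\]
The set $S$ of maximizers of $f$ is a compact subset of $[0,1)$ containing $\operatorname{supp}\nu$ \cite[Proposition 2.1]{Tal06}. We fix $D\ge1$ and points $q_0<\dots<q_D=\max S$ of $S$. An event holds \textbf{with high probability} (w.h.p.) if its probability is at least $1-e^{-cN}$ for large $N$, where $c>0$ may depend on all parameters except $N$.

\begin{definition}
Given $\vec k=(k_0,\dots,k_{D-1})$, consider the rooted tree of depth $D$ in which each vertex of depth $d$ has $k_d$ children. Let $|u|$ be the depth of $u$, and $u\wedge v$ the depth of the last common ancestor of $u$ and $v$. A \textbf{$(\vec k,\delta,\eps)$-tree} assigns points $\sigma^u\in\cS(q_{|u|})$ to the vertices so that
\[
|R(\sigma^u,\sigma^v)-q_{u\wedge v}|\le\delta,\qquad H_N(\sigma^u)/N\ge E(q_{|u|})-\eps\qquad\text{for all }u,v.
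\]
We write $k$ for $(k,\dots,k)$.
\end{definition}

Let $\mathrm{Band}_{k,\delta}(m)$ be the set of $(\rho^1,\dots,\rho^k)\in\cS(1)^k$ with $|R(\rho^i-m,m)|\le\delta$ for all $i$ and $|R(\rho^i-m,\rho^j-m)|\le\delta$ for $i\ne j$. Our starting point is the main theorem of Huang and Sellke.

\begin{theorem}[{\cite[Theorem 1.5]{HS}}]\label{thm:HS}
For all $\delta,\eps>0$ there is $c>0$ such that, for $k\le e^{cN}$, w.h.p.\ there is a $(k,\delta,\eps)$-tree whose leaves satisfy
\begin{equation}\label{eq:pure}
\frac1{kN}\log\int_{\mathrm{Band}_{k,\delta}(\sigma^u)}\exp\Big(\sum_{i=1}^kH_N(\rho^i)\Big)\de\vec\rho\ \ge\ \cP(\xi)-\eps .
\end{equation}
\end{theorem}

The definition in \cite{HS} lets $|\sigma^u|^2$ vary by $\delta$, but the construction there gives exact radii. We have to fix the radii, because a dilation changes the energy by order $\delta$.

\subsection{Main Results}

Our first theorem identifies, to leading order in $\eps$, all the branching exponents that can occur.

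\begin{theorem}\label{thm:main}
Let $\lambda_0,\dots,\lambda_{D-1}>0$ and $k_d=\lceil e^{\lambda_d\eps N}\rceil$, and put
\[
\Lambda=\sum_{d=0}^{D-1}\frac{\lambda_d}{x(q_d)}\in(0,\infty].
\]
\begin{enumerate}
\item Suppose $\Lambda<1$. For every $\delta>0$ and all sufficiently small $\eps>0$, w.h.p.\ there is a $(\vec k,\delta,\eps)$-tree. Its leaves satisfy \eqref{eq:pure} for all $k\le e^{c_0N}$, where $c_0>0$ depends only on $\xi$ and $\delta$.
\item Suppose $\Lambda>1$. There is $\delta>0$ such that for all sufficiently small $\eps>0$, w.h.p.\ there is no $(\vec k,\delta,\eps)$-tree.
\end{enumerate}
\end{theorem}

The mixture need not be even or generic, it may have an external field, and the levels $q_d$ may skip any part of $S$. Let $c_*(\delta,\eps)$ be the best constant in Theorem~\ref{thm:HS}, that is, the supremum of those $c$ for which its conclusion holds with $k=\lceil e^{cN}\rceil$. Taking all $\lambda_d$ equal gives the following.

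\begin{corollary}
Let $\lambda_*=\big(\sum_{d<D}1/x(q_d)\big)^{-1}$. Then
\[
\lim_{\delta\to0}\limsup_{\eps\to0}\Big|\frac{c_*(\delta,\eps)}{\eps}-\lambda_*\Big|=0 .
\]
\end{corollary}

We next keep $\eps$ fixed and improve the overlap error, which may now vanish with $N$.

\begin{theorem}\label{thm:precision}
For every $\eps>0$ there is $C$ such that the following holds w.h.p. For every $k\ge2$ there is a $(k,\delta,\eps)$-tree with
\[
\delta=C\sqrt{\frac{\log(2+k^D/N)}{N}} .
\]
If $k^D\le N/C$, there is one with $\delta=0$.
\end{theorem}

When $\delta=0$ the increments leading to the leaves are orthogonal, so $k^D\le N$ is necessary. In general the increments at the root give $k$ unit vectors with overlaps $O(\delta)$. For $k^{-1/2}\le\delta\le1/C$, Alon's rank bound \cite[Theorem 9.3]{Alo03} then forces
\begin{equation}\label{eq:alon}
\log k\le CN\delta^2\log(1/\delta).
\end{equation}
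Our last result lets $\delta$ and $\eps$ tend to zero together. One always has $\xi''\hx^2\le1$ on $S$, and a point of equality is called \textbf{marginal}.

\begin{theorem}\label{thm:stable}
Suppose that $x(q_0)>0$ and that none of $q_0,\dots,q_D$ is marginal. There is $C$ such that:
\begin{enumerate}
\item $c_*(\delta,\eps)/\eps\to\lambda_*$ as $\delta\to0$, uniformly over $0<\eps\le\delta^2/C$;
\item $\lambda_*\delta^2/(2C)\le c_*(\delta,\eps)\le C\delta^2\log(1/\delta)$ for all small $\delta$ and all $\eps\ge\delta^2/C$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not remove the logarithm in part (b). The same factor separates \eqref{eq:alon} from the random construction of spherical codes, where there is no energy constraint. For marginal models Theorems~\ref{thm:main} and~\ref{thm:precision} apply in full, but we do not locate the crossover between them.
\end{remark}

\subsection{Previous Work on the Number of States}

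In the Parisi ansatz, the free energies of the clusters that split at overlap $q$ have an exponential density with rate $x(q)$ \cite{MPV85,Rue87}. This describes free energy differences of order one. Its extension to differences of order $N$ underlies Monasson's method \cite{Mon95}; see \cite{Bou26} for recent conjectures and annealed bounds in the Ising case. The constant in Theorem~\ref{thm:main} is the one this picture suggests.

Chatterjee \cite{Cha14} deduced the existence of many nearly orthogonal peaks from superconcentration, and Ding, Eldan and Zhai \cite{DEZ15} made their number polynomial. Exponentially many were found for even models by Chen, Handschy and Lerman \cite{CHL18} on the cube, and by Auffinger and Chen \cite{AC18} on the sphere. Subag \cite{Sub18} arranged near-maximizers in a tree with diverging degrees, and Huang and Sellke \cite{HS} made the degrees exponential for all mixtures. None of these results identifies the exponent. Exact counts of critical points near the ground state are known for pure and nearly pure models \cite{Sub17,BSZ20}, where the tree has one level. The survey \cite{Sub26} covers these developments.

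Unlike \cite{HS}, we take the Parisi formula as an input. We also use the one-level case of Huang and Sellke's theorem, and we rely throughout on Subag's uniform concentration idea \cite{Sub18}.

\section{Bands, Barycenters and External Fields}

Write $\sH=H_N/N$. Fix $\bar q\in(q_D,1)$ and let $\cB=\{|\sigma|^2\le\bar q\}$. All our lemmas hold for every such $\bar q$, and we enlarge it without comment when a point is moved slightly. The \textbf{deficit} and its increments are
\[
\Delta(\sigma)=E(|\sigma|^2)-\sH(\sigma),\qquad \Delta_m(y)=\Delta(m+y)-\Delta(m).
\]
W.h.p.\ $\sH$ and its first three derivatives are bounded by a constant on the unit ball \cite[Proposition 2.12]{HS}. We always work on this event, so $\Delta$ has a Lipschitz gradient on $\cB$. The letter $g$ denotes an independent standard Gaussian vector, so $R(g,y)$ has variance $|y|^2/N$. ``Bounded'' means bounded independently of $N$. A w.h.p.\ statement containing $o(1)$ holds w.h.p.\ with any fixed positive error in its place.

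\subsection{Proof Outline}

\paragraph{Counting with a field.} Add a weak field $hR(g,\cdot)$ to $\sH$. A point of small deficit on $\cS(b)$ can gain $h^2\hx(b)/2$ by a local move. The band around a point of $\cS(a)$ gains $h^2\hx(a)/2$ in total. The difference $\frac{h^2}2\int_a^bx$ must come from choosing among different points of the band, and this determines how many there are.

\paragraph{The upper bound.} This argument bounds the number of children in terms of the average of $x$ over $[q_d,q_{d+1}]$. To replace the average by $x(q_d)$, in Section~\ref{sec:upper} we compare the field with a second perturbation, which has the same mixture as the band. The costs add because we can replace each vertex by a barycenter of its children, starting from the leaves.

\paragraph{The construction.} The pruning in \cite{HS} loses a factor $2D$ in the exponent. Section~\ref{sec:chaos} shows that near-maximizers of different bands are automatically almost orthogonal. As a result, the construction in Section~\ref{sec:tree} discards only boundedly many children of each vertex when it combines the levels. Section~\ref{sec:precision} improves the overlap error.

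\subsection{Ground States of Bands}

The band process at $m$ is $\sH_m(y)=\sH(m+y)-\sH(m)-R(\nabla\sH(m),y)$. For $y,w$ orthogonal to both $m$ and $m'$,
\begin{equation}\label{eq:cov}
N\,\E\,\sH_m(y)\sH_{m'}(w)=\sum_{j\ge2}\frac{\xi^{(j)}(R(m,m'))}{j!}R(y,w)^j .
\end{equation}
For a mixture $\zeta$, for $a\le b$ and for $h\ge0$, let
\[
\cQ_{a,b}(\zeta,h)=\inf_\chi\frac12\Big\{h^2\chi(a)+\int_a^b\Big(\zeta''\chi+\frac1\chi\Big)\Big\},\qquad \cQ_{a,b}=\cQ_{a,b}(\xi,0).
\]
Here $\chi$ ranges over continuous, positive, concave, non-increasing functions on $[a,b]$. After rescaling, the zero-temperature Parisi formula reads as follows.

\begin{theorem}[{\cite[Theorems 1 and 2]{CS17}}]\label{thm:CS}
Let $a<b$, and consider a nonzero centered Gaussian process with covariance $N^{-1}[\zeta(a+R)-\zeta(a)-\zeta'(a)R+h^2R]$. Its maximum on $\cS(b-a)$ converges to $\cQ_{a,b}(\zeta,h)$. There is a unique minimizer $\chi$. With $G(q)=h^2+\int_a^q(\zeta''-\chi^{-2})$, it is characterized by $G(b)=0$ and $\int_q^bG\ge0$ for all $q$, with equality on the support of the measure on $[a,b)$ whose distribution function is $-\chi'$.
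\end{theorem}

By Gaussian concentration and the derivative bounds, the convergence holds w.h.p.\ and uniformly in $b$. The same bounds show that $\cQ_{a,b}(\zeta,h)$ is continuous in $(a,b,h)$. It is non-decreasing in $b$.

\begin{lemma}\label{lem:var}
Let $0\le a<b\le\bar q$.
\begin{enumerate}
\item $\cQ_{a,b}(\xi,h)\le E(b)-E(a)+h^2\hx(a)/2$. If $a,b\in S$, then $\cQ_{a,b}=E(b)-E(a)$.
\item The minimizer $\chi$ of $\cQ_{a,b}$ satisfies $\xi''\chi^2\le1$ at $a$ and at $b$, and $\int_a^b(\xi''\chi-1/\chi)=0$. It is strictly decreasing unless $\xi''$ is constant. If $\cQ_{a,b}=E(b)-E(a)$, then $\chi=\hx$.
\item The continuous function $\omega(q)=E(q)-\cQ_{0,q}(\xi,\gamma_1)$ is non-negative, and its zero set is $S$.
\item If $a,b\in S$, then $\cQ_{a',b}=E(b)-E(a')-o(a'-a)$ as $a'\downarrow a$.
\item If $\xi''$ is a monomial, then either $|S|\le2$ or $x=0$ on $[0,q_D)$.
\end{enumerate}
\end{lemma}

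\begin{proof}
Note that $F=0$ on $S$; at $0$ this uses $F(0)=\gamma_1^2\ge0$.

(a) Take $\chi=\hx$. If $a,b\in S$ and $h=0$, then $G=F$ and the conditions of Theorem~\ref{thm:CS} hold.

(b) The conditions at $b$ give $G'(b)\le0$. Let $[a,t]$ be the largest interval starting at $a$ on which $\chi$ is constant. Then $\int_t^bG=0$ and $G(a)=G(t)=0$. Since $G$ is convex on $[a,t]$ and $\int_a^tG\ge0$, it vanishes there. So $t=a$ unless $\xi''$ is constant. In either case $\int_a^bG=0$, which gives $G'(a)\le0$. The integral identity is stationarity under multiplying $\chi$ by a constant. The last claim is uniqueness.

(c) As in (a), $\omega\ge0$ with equality on $S$. Suppose $\omega(q)=0$. Then $F(q)=0$, and $f=f(q)$ on $\operatorname{supp}\nu\cap[0,q)$. If that set is nonempty, then $q\in S$. Otherwise $q\le t=\min\operatorname{supp}\nu$. On $[q,t]$ the function $F$ is convex and vanishes at both ends, so $f(q)\ge f(t)$ and again $q\in S$.

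(d) Let $\chi$ minimize $\cQ_{a',b}$, and extend it by a constant to $[a,b]$. The bounds $\chi(a')\frac{b-q}{b-a'}\le\chi(q)\le\chi(a')$ on $[a',b]$ keep $\chi(a')$ away from $0$ and $\infty$. Let $J$ be the functional defining $\cQ_{a,b}$. First-order optimality of $\hx$ and part (a) give
\[
\frac12\int_a^b\frac{(\chi-\hx)^2}{\chi\hx^2}\le J(\chi)-J(\hx)=O(a'-a).
\]
So $\chi\to\hx$ locally uniformly on $(a,b)$. Since $\chi(a'+t)\le\chi(a')\le2\chi(a'+t)-\chi(a'+2t)$, also $\chi(a')\to\hx(a)$. Hence $\cQ_{a',b}=J(\chi)-(E(a')-E(a))+o(a'-a)$, and $J(\chi)\ge E(b)-E(a)$.

(e) Between two points of $S$, the function $F$ vanishes at the ends and has integral zero. If $\xi''$ is constant, $F$ is concave, so it vanishes on $[q_0,q_D]$ and $x=0$ on $[0,q_D)$. Otherwise $F'$ has two zeros strictly between any two points of $S$. At such a zero the concave function $\hx$ meets the strictly convex function $(\xi'')^{-1/2}$, which happens at most twice.
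\end{proof}

Put $\tD_m(y)=\Delta_m(y)+R(\nabla\sH(m),y)$, which is the deficit of the band process. By parts (a) and (c), for deterministic $m$ and $h\ge0$, w.h.p.
\begin{align}
\min_{\cS(q)}\Delta&=\omega(q)+o(1)\quad\text{for all }q\le\bar q,\label{eq:omega}\\
\sup_{y\perp m,\ m+y\in\cB}\big\{hR(g,y)-\tD_m(y)\big\}&\le\tfrac12h^2\hx(|m|^2)+o(1).\label{eq:field}
\end{align}

\subsection{Uniform Concentration}

A finite family $(y^i)$ is \textbf{$\theta$-diffuse} if $\avg_iR(y^i,e)^2\le\theta$ for every unit vector $e$. A family $(\sigma^i)$ is $\theta$-diffuse \textbf{about} $z$ if $(\sigma^i-z)$ is $\theta$-diffuse. A \textbf{$\delta$-code} is a family in the unit ball with $|R(y^i,y^j)|\le\delta$ for $i\ne j$. Bounding the norm of the Gram matrix shows that a $\delta$-code of size $n$ is $(\delta+1/n)$-diffuse. In particular, for $|e|\le1$,
\begin{equation}\label{eq:bessel}
\text{at most $2/\kappa^2$ members of a $(\kappa^2/2)$-code satisfy }|R(y,e)|\ge\kappa .
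\end{equation}
The next lemma is an elementary decomposition of the kind studied in \cite{Eld20}.

\begin{lemma}\label{lem:select}
Every finite family in the unit ball of a Euclidean space has a subfamily of proportion at least $c(\theta)>0$ that is $\theta$-diffuse about its barycenter.
\end{lemma}

\begin{proof}
Let $z$ be the barycenter, and suppose $Y=R(\sigma^i-z,e)$ has variance above $\theta$. As $|Y|\le2$, its positive and negative parts have mean at least $\theta/4$. So $\{Y\ge\theta/8\}$ and its complement each have proportion at least $\theta/16$. The weighted average of the squared norms of their barycenters is at least $|z|^2+\theta^3/1024$. Keep the part with the larger norm and repeat. This stops within $1024/\theta^3$ steps.
\end{proof}

We use Subag's uniform concentration argument \cite[Proposition 1]{Sub18} in the following form.

\begin{lemma}\label{lem:uc}
Fix $z\in\cB$, a collection $\mathcal M$ of $\theta$-diffuse families with $|z+y^i|\le1$, and a bounded function $\psi$ on $\mathcal M$. Then $U=\sup_{\mathcal M}\{\avg_i[\sH(z+y^i)-\sH(z)]-\psi\}$ satisfies
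\[
\P(|U-\E U|\ge\theta^{1/5})\le2\exp(-N\theta^{-1/10}/C).
\]
The same holds for a supremum of sums of two such averages with different centers.
\end{lemma}

\begin{proof}
Each average has variance at most $CN^{-1}\avg_{i,j}(|R(y^i,y^j)|+|R(y^i,z)|)\le C\sqrt\theta/N$. Apply Gaussian concentration.
\end{proof}

For small $\theta$ this survives a union bound over all points, or pairs of points, of a $\theta$-net of $\cB$. We take a net with $(C/\theta)^N$ points and boundedly many radii. Thus a bound on $U$ that holds with probability at least $1/2$ at each deterministic center holds w.h.p.\ at all centers at once, up to an error $o_\theta(1)$ that vanishes with $\theta$. We call this step \textbf{transfer}.

Two operations change an average over a diffuse family by only $o_\theta(1)$. One is adding a bounded linear function of $y^i$. The other is projecting onto a subspace of bounded codimension: this moves all but an $o_\theta(1)$ fraction of the members by $o_\theta(1)$, and we discard the rest. So at a deterministic center we may work with $\sH_z$ on $z^\perp$.

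\begin{definition}
Let $|m|^2=a$. An \textbf{$\iota$-slice} at $m$ is a subspace $V\subseteq m^\perp$ such that $\sH(m+y)-\sH(m)\le\cQ_{a,a+|y|^2}+\iota$ whenever $y\in V$ and $m+y\in\cB$. In particular $\Delta_m\ge-\iota$ at these points.
\end{definition}

\begin{lemma}\label{lem:bands}
Fix $\theta,\iota,\eta,K>0$. The following hold w.h.p., simultaneously for all $m\in\cB$, with $a=|m|^2$.
\begin{enumerate}
\item If $(\sigma^i)$ in $\cB$ is $\theta$-diffuse about $m$, then $\Delta(m)\le\avg_i\Delta(\sigma^i)+o_\theta(1)$.
\item There is an $\iota$-slice at $m$ whose codimension is bounded in terms of $\iota$.
\item For every $b\in[a,\bar q]$ and every $V\subseteq m^\perp$ of codimension at most $K$, the set $V\cap\cS(b-a)$ contains an $\eta$-code of size at least $e^{cN}$ on which $\sH(m+y)-\sH(m)\ge\cQ_{a,b}-\eta$. Here $c=c(\eta,K)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:CS} and transfer, a family as in (a) satisfies
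\[
\avg_i\big[\sH(\sigma^i)-\sH(m)-\cQ_{a,\max(a,|\sigma^i|^2)}\big]\le o_\theta(1).
\]
Lemma~\ref{lem:var}(a) gives (a). For (b), keep choosing vectors that violate the slice inequality and are orthogonal to $m$ and to the earlier choices. A family of $n$ such vectors is $(1/n)$-diffuse, so the display bounds $n$.

For (c), by continuity we may assume that $b-a$ is bounded below and that $b$ lies in a finite grid. At a deterministic center the band has no external field. By \cite[Corollary 1.7 and Lemma 3.22]{HS}, such a model w.h.p.\ has a $(\theta/2)$-code of exponential size whose energies are within $\theta$ of the ground state. Transfer gives at every center such a code with average gain at least $\cQ_{a,b}-o_\theta(1)$. Project it onto $V$ and rescale. The gains are bounded, so for small $\theta$ a constant fraction of them exceed $\cQ_{a,b}-\eta$.
\end{proof}

\subsection{Response to a Perturbation}

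The next lemma bounds from above what a set can gain from independent noise. It holds for every mixture, and we will also apply it to band processes.

\begin{lemma}\label{lem:noise}
Let $X$ be an independent centered Gaussian process with covariance $\zeta(R)/N$, for a mixture $\zeta$. W.h.p.\ over $\sH$, for all $b\le\bar q$ and all nonempty $B\subseteq\{|\sigma|^2\le b\}$,
\[
\E_X\sup_B(\sH+X)\le\sup_{z\in\conv B}\Big\{\sH(z)+\cQ_{|z|^2,b}\big(\xi+\zeta,\zeta'(|z|^2)^{1/2}\big)\Big\}+o(1).
\]
\end{lemma}

\begin{proof}
Take independent copies $X^1,\dots,X^n$ with $n=\lceil1/(\theta c(\theta))\rceil$, and let $I\subseteq[n]$ have $|I|\ge1/\theta$. Adding $\avg_{i\in I}X^i(z+y^i)$ in Lemma~\ref{lem:uc} increases the variances by at most $C\theta/N$, so transfer still applies. For deterministic $z$ we have $X^i(z)=o(1)$. Moreover $\sH_z(y)+X^i(z+y)-X^i(z)$ on $z^\perp$ is the process of Theorem~\ref{thm:CS}, with mixture $\xi+\zeta$ and $h^2=\zeta'(|z|^2)$. Hence w.h.p., for every such $I$ and every family $(\sigma^i)_{i\in I}$ in $\{|\sigma|^2\le b\}$ that is $\theta$-diffuse about its barycenter $z$, the average of $(\sH+X^i)(\sigma^i)$ is at most the expression in braces plus $o_\theta(1)$.

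Fix any $\sH$ for which this event has conditional probability at least $1/2$, and fix $B$. By concentration there is a realization in the event for which all $n$ suprema $\sup_B(\sH+X^i)$ are within $\theta$ of their mean. Choose near-maximizers $\sigma^i$, and apply Lemma~\ref{lem:select} to them.
\end{proof}

In the other direction, a single point gains at least what a Newton step provides.

\begin{lemma}\label{lem:newton}
For $\eta>0$ there is $A$ such that, for all small $h$ and every $K$, the following holds w.h.p. Let $\sigma\in\cB$ and $b=|\sigma|^2$, and let $V\subseteq\sigma^\perp$ have codimension at most $K$. With probability at least $1-e^{-N/A}$ over $g$, there is $v\in V$ with $|v|\le Ah$ and
\[
hR(g,v)-\Delta_\sigma(v)\ge\frac{h^2}2\Big(\min\Big\{\hx(b),\frac1{\xi''(b)\hx(b)}\Big\}-\eta\Big).
\]
\end{lemma}

\begin{proof}
We may assume $V\perp\nabla\sH(\sigma)$. Let $W$ be the compression of the Hessian of $\sH$ at $\sigma$ to $V$. For deterministic $\sigma$, the Hessian on $\sigma^\perp$ is a GOE matrix scaled by $\xi''(b)^{1/2}$, and its Lipschitz linear statistics concentrate at speed $N^2$ \cite{GZ00}. A net argument as in \cite{Sub21} and interlacing show that the spectral measure of $W$ is w.h.p.\ close to the semicircle law of variance $\xi''(b)$, uniformly in $\sigma$ and $V$.

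Put $\mu=2E'(b)=\xi''(b)\hx(b)+1/\hx(b)$. The Stieltjes transform of the semicircle law at $\mu$ equals the minimum in the statement. Let $M=((\mu-W)_++\eta')^{-1}$ on $V$, and $M=0$ on $V^\perp$. For small $\eta'$, the quantity $R(g,Mg)$ is within $\eta/2$ of that minimum outside an exponentially small event. With $v=hMg$, Taylor's formula and $M(\mu-W)M\preceq M$ give
\[
hR(g,v)-\Delta_\sigma(v)=hR(g,v)-\tfrac12R(v,(\mu-W)v)+O(|v|^3)\ge\tfrac12h^2R(g,Mg)-O(|v|^3).\qedhere
\]
\end{proof}

\section{Orthogonality of Distinct Bands}\label{sec:chaos}

In this section we assume that $\xi''$ is not a monomial. The first lemma is a form of disorder chaos. For even models, results of this type are usually derived from two-replica interpolation bounds \cite{CS17,CHL18}. We use Lemma~\ref{lem:noise}, which has no parity restriction.

\begin{lemma}\label{lem:chaos}
For $\kappa>0$ there is $\gamma>0$ with the following property. Let $z,z'\in\cB$ be deterministic with $|z\pm z'|\ge\kappa$, and let $V$ be the orthogonal complement of a plane containing them. W.h.p., all $y,w\in V$ with $z+y,z'+w\in\cB$ and $|R(y,w)|\ge\kappa$ satisfy $\tD_z(y)+\tD_{z'}(w)\ge\gamma$. The probability bound is uniform in $z,z'$.
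\end{lemma}

\begin{proof}
By rotation invariance, the derivative bounds and compactness, it suffices to treat, for every $\kappa$, fixed values of
\[
a=|z|^2\ \ge\ a'=|z'|^2,\qquad r=R(z,z'),\qquad \ell=|y|^2>0,\qquad \ell'=|w|^2>0.
\]
We have $|\xi''(r)|\le\xi''(\sqrt{aa'})\le\sqrt{\xi''(a)\xi''(a')}$. The first inequality is strict if $a=a'$. The second is strict if $a>a'$ and $\xi''(a')>0$. If $\xi''(a')=0$, then $\sH_{z'}$ has no quadratic part. In every case \eqref{eq:cov} lets us write $\sH_z=\sH^0+X$ on $V$, where $X$ has mixture $st^2$ for some $s>0$ and is independent of $(\sH^0,\sH_{z'})$.

Apply Lemma~\ref{lem:noise} to $\sH^0$ and to the caps $B_e=\{|y|^2=\ell,\ R(y,e)\ge\kappa/2\}$ with $|e|\le1$. A point of $\conv B_e$ has squared norm $t\ge\kappa^2/4$. Let $\chi$ minimize $\cQ_{a,a+\ell}$. Use $\chi$ on $[a,a+t]$ to bound $\sH^0$ at that point, and on $[a+t,a+\ell]$ to bound the other term. This gives
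\[
\E_X\sup_{B_e}\sH_z\le\cQ_{a,a+\ell}-\inf_{\kappa^2/4\le t\le\ell}s\int_a^{a+t}\big(\chi(q)-\chi(a+t)\big)\de q+o(1).
\]
The infimum is positive by Lemma~\ref{lem:var}(b). So there is $\gamma_1>0$ such that, for each $e$, we have $\tD_z\ge\gamma_1$ on $B_e$ with probability at least $1-e^{-\gamma_1N}$ over $X$.

Let $T=\{|w|^2=\ell',\ \tD_{z'}(w)\le\gamma_2\}$, which is independent of $X$. Taking $h=\sqrt{\gamma_2}$ in \eqref{eq:field} shows that w.h.p.\ $\E_g\sup_TR(g,\cdot)\le C\sqrt{\gamma_2}$. By Sudakov's inequality, $T$ has a $(\kappa/2)$-net of size at most $e^{C\gamma_2N/\kappa^2}$. For small $\gamma_2$ we can take a union bound with $e$ ranging over the net and its negative. Thus $|R(y,w)|\ge\kappa$ implies $\tD_{z'}(w)>\gamma_2$ or $\tD_z(y)\ge\gamma_1$. Both deficits are at least $-o(1)$, which finishes the proof.
\end{proof}

\begin{proposition}\label{prop:chaos}
For $\kappa>0$ there are $\gamma\in(0,\kappa]$ and $K$ such that the following holds w.h.p. Let $m\in\cB$, and let $B\subseteq\cB$ be convex and at distance at least $\kappa$ from $\pm m$. Let $\Phi$ be either $\Delta$ or $\tD_m(\cdot-m)$, and suppose $\Phi\ge-\gamma$ on $B\cup\{m\}$. Then every $\gamma$-code has at most $K$ members $y$ such that $m+y\in\cB$, $\Phi(m+y)\le\gamma$, and
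\[
|R(y,\tau)|\ge\kappa\quad\text{for some }\tau\in B\text{ with }\Phi(\tau)\le\gamma .
\]
\end{proposition}

\begin{proof}
Let $\gamma_0$ be given by Lemma~\ref{lem:chaos} for $\kappa/2$. Take $\theta$ small, $\gamma=\theta/2$ and $K=2/(\theta c(\theta))$. Suppose there are more than $K$ such members $y^i$, with corresponding points $\tau^i$. By Lemma~\ref{lem:select}, pass to at least $2/\theta$ indices for which $(\tau^i)$ is $\theta$-diffuse about its barycenter $z\in B$. The family $(y^i)$ is also $\theta$-diffuse. So $w^i=\tau^i-z$ satisfies $|R(y^i,w^i)|\ge3\kappa/4$ for all but an $o_\theta(1)$ fraction of the indices. Transferring Lemma~\ref{lem:chaos} gives
\[
\avg_i\big[\Delta_m(y^i)+\Delta_z(w^i)\big]\ge\gamma_0-o_\theta(1).
\]
Since $\Phi-\Delta$ is affine with bounded slope, the left side is at most $4\gamma+o_\theta(1)$. This is a contradiction for small $\theta$.
\end{proof}

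With $\gamma=\gamma(\kappa)$ as above, call $y$ \textbf{$\kappa$-clean at $m$} if
\[
|R(y,\tau)|<\kappa\quad\text{for all }\tau\in\cB\text{ with }\Delta(\tau)\le\gamma\text{ and }|R(\tau,m)|\le|m|^2-\kappa .
\]
By the proposition and \eqref{eq:omega}, in any $\gamma$-code with $\Delta(m+y)\le\gamma$, all but $K$ members are $\kappa$-clean at $m$.

\section{The Cost of Branching: Proof of Theorem~\ref{thm:main}(b)}\label{sec:upper}

\subsection{Two Estimates at a Deterministic Center}

Let $m$ be deterministic and $a=|m|^2$. We work in the ball $\{y\perp m:|y|^2\le\bar t\}$, where $\bar t=\bar q-a$. Put
\[
\zeta(t)=\xi(a+t)-\xi(a)-\xi'(a)t,\qquad\chi(t)=\hx(a+t),\qquad\alpha(t)=x(a+t),\qquad\bar\alpha(t)=\frac1t\int_0^t\alpha .
\]

\begin{lemma}\label{lem:average}
For $t_0,\eta>0$ there are $\delta,\eps_0>0$, independent of $m$, such that the following holds w.h.p.\ for each $\eps\in(0,\eps_0]$ and $t\in[t_0,\bar t]$. Every $\delta$-code whose members satisfy $||y|^2-t|\le\delta$ and $\tD_m(y)\le\eps$ has size less than $\exp((\bar\alpha(t)+\eta)\eps N)$.
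\end{lemma}

\begin{proof}
Put $\beta=\bar\alpha(t)+\eta$ and $h^2=2\eps/(\beta t)$. Suppose there is such a code of size $\lceil e^{\beta\eps N}\rceil$. For a member $y$ and $b=a+|y|^2$, we have $\cQ_{a,b}\ge E(b)-E(a)-2\eps$. By Lemma~\ref{lem:var}(b) and compactness, $\xi''(b)\hx(b)^2\le1+o_\eps(1)$.

Fix a small $\eta'$. Apply Lemma~\ref{lem:newton} at every $m+y$, with moves orthogonal to $m$, $y$ and $\nabla\sH(m)$. For small $\delta$ and $\eps$, a union bound shows that all members simultaneously gain at least $h^2(\chi(t)-\eta')/2$. By the Sudakov--Fernique inequality and concentration, some member has $R(g,y)\ge\sqrt{2\beta\eps(t-2\delta)}-o(1)$. Comparing with \eqref{eq:field} gives
\[
h\sqrt{2\beta\eps(t-2\delta)}\le\eps+\tfrac12h^2(t\bar\alpha(t)+\eta')+o(1).
\]
After division by $\eps$, this says $2\sqrt{1-2\delta/t}\le2-\eta/\beta+\eta'/(\beta t)+o(1)$. It fails for small $\eta'$ and $\delta$.
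\end{proof}

Let $X_0=\sH_m$, and let $(X_s)_{s\ge0}$ have independent Gaussian increments, with $X_{s'}-X_s$ of mixture $(s'-s)\zeta$. Define
\[
\Delta^s(y)=\frac12\int_0^{|y|^2}\Big((1+s)\zeta''\chi+\frac1\chi\Big)-X_s(y),\qquad
\Gamma_\beta(t)=\max_{t\le t'\le\bar t}\int_0^{t'}\zeta'\cdot(\beta-\alpha).
\]
Then $\Delta^0=\tD_m$, and $\Delta^s\ge-o(1)$ w.h.p.\ by Theorem~\ref{thm:CS}.

\begin{lemma}\label{lem:moment}
For $s,\iota\in(0,1]$ there is an event $\cG$ of high probability such that, for large $N$, every $\beta\in(0,2]$ and every convex set $B$ determined by $X_0$,
\[
\E\big[\mathbf 1_{\cG}\,e^{-\beta N\inf_B\Delta^s}\,\big|\,X_0\big]\le\exp\Big(\beta N\sup_{z\in B}\Big\{\frac s2\Gamma_\beta(|z|^2)-\Delta^0(z)\Big\}+\iota N\Big).
\]
\end{lemma}

\begin{proof}
Split $[0,s]$ into $M$ steps of length $\tau$. Let $\cG$ be the event that Lemma~\ref{lem:noise} holds with error $\iota'$ at the start of each step, the noise being the next increment. Put
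\[
I(t)=\int_0^t\zeta'\alpha=\int_0^t\zeta''\chi-\zeta'(t)\chi(t).
\]
Cut $B$ into boundedly many shells $B'=B\cap\{t'-\iota'\le|y|^2\le t'\}$. For a step starting at time $r$, Lemma~\ref{lem:noise} with the trial function $\chi$ gives
\[
\E\Big[\sup_{B'}(-\Delta^{r+\tau})\,\Big|\,X_r\Big]\le\sup_{z\in B,\ |z|^2\le t'}\Big\{-\Delta^r(z)-\frac\tau2I(|z|^2)\Big\}+C\iota'.
\]
Given $X_r$, the supremum on the left is sub-Gaussian with variance proxy $\tau\zeta(t')/N$. Define
\[
\phi_n(t)=\frac{n\tau}2\Gamma_\beta(t)+\frac\tau2(I(\bar t)-I(t)).
\]
For $t\le t'$ we have $\phi_n(t')+\frac\tau2(\beta\zeta(t')-I(t))\le\phi_{n+1}(t)$. Summing over the shells yields
\[
\E\Big[e^{\beta N\sup_B(\phi_n(|\cdot|^2)-\Delta^{r+\tau})}\,\Big|\,X_r\Big]\le e^{\beta N\sup_B(\phi_{n+1}(|\cdot|^2)-\Delta^r)+C\iota'N}
\]
whenever $X_r$ satisfies its condition in $\cG$. Iterate backwards from time $s$, using $\phi_0\ge0$ and $\phi_M\le\frac s2\Gamma_\beta+C\tau$. Choose $M$ large and then $\iota'$ small.
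\end{proof}

\subsection{The Sharp Bound for One Level}

\begin{proposition}\label{prop:fixed}
Let $q<q'$ lie in $S$ and let $\beta_0>x(q)$. There is $\delta>0$ such that the following holds w.h.p.\ for all sufficiently small $\eps$ and each deterministic $m$ with $|a-q|\le\delta$. Every $\delta$-code in $m^\perp$ whose members satisfy $||y|^2-(q'-q)|\le\delta$ and $\tD_m(y)\le\eps$ has size less than $e^{\beta_0\eps N}$.
\end{proposition}

\begin{proof}
If $x$ is constant on $[q,q')$, this is Lemma~\ref{lem:average}. Otherwise $\xi''$ is not a monomial, by Lemma~\ref{lem:var}(e). We will cover the possible code points by convex cells determined by $X_0$, and count the cells that are occupied at time $s$.

\emph{Step 1: two deterministic inequalities.} Define
\[
\Psi(r)=\int_0^r\zeta'(t)\big(\bar\alpha(r)-\alpha(t)\big)\de t,\qquad
\varphi(r)=\int_0^r\zeta'(t)\big(\bar\alpha(t)-\alpha(t)\big)\de t .
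\]
Since $\zeta'$ is strictly increasing, Chebyshev's integral inequality gives $\Psi(r)\le0$, strictly unless $\alpha$ is constant on $(0,r)$. Fix $\beta_1\in(x(q),\beta_0)$. For $a$ near $q$, right-continuity of $x$ keeps the set $\{r:\bar\alpha(r)\ge\beta_1\}$ away from $0$. When $a=q$ we have $\Psi<0$ on this set. By compactness there is $L\ge1$ such that, for $a$ near $q$,
\begin{equation}\label{eq:L}
\bar\alpha(r)\big(1+\tfrac L2\Psi(r)\big)\le\beta_1\qquad\text{for all }r\in(0,\bar t].
\end{equation}
Next, $\varphi$ is non-increasing and $\bar\alpha$ is non-decreasing. Hence for all $t$ and $r$,
\begin{equation}\label{eq:phi}
\Gamma_{\bar\alpha(r)}(t)-\varphi(t)\le\max_{t'}\int_0^{t'}\zeta'\cdot(\bar\alpha(r)-\bar\alpha)=\Psi(r)-\varphi(r).
\end{equation}

\emph{Step 2: splitting the disorder.} Put $s=L\eps$. The process $X_s/\sqrt{1+s}$ has the law of $\sH_m$, so it suffices to bound its codes. For a member $y$ of such a code,
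\[
\Delta^s(y)\le\eps+\frac s4\int_0^{|y|^2}\Big(\zeta''\chi-\frac1\chi\Big)+Cs^2\le\eps':=\eps+C(\delta+s)s .
\]
Here we used the integral identity of Lemma~\ref{lem:var}(b) on $[q,q']$. The process $2X_s-X_0$ has the law of $X_{4s}$. Its ground state bound gives $\Delta^0\le2\Delta^s+Cs$ w.h.p. So the code lies in
\[
Y=\big\{y:\ ||y|^2-(q'-q)|\le\delta,\ \Delta^0(y)\le Cs\big\}.
\]

\emph{Step 3: witnesses.} Fix a small $\eta$ and define scales, starting from $\delta_1=(q'-q)/2$. Given $\delta_j$, let $\delta_j'\le\min(\delta_j^2,\eta)$ be a tolerance from Lemma~\ref{lem:average} for $t_0=\delta_j^2$ and $\eta$. Let $\gamma_j,K_j$ come from Proposition~\ref{prop:chaos} with $\kappa=\delta_j'$, and set $\delta_{j+1}=\gamma_j^2$. We use $J=\lceil C/\eta\rceil$ scales, and choose $\delta$ and then $\eps$ small in terms of all of them.

Give each point the score $v(z)=\frac s2\varphi(|z|^2)-\Delta^0(z)$. For $y\in Y$ let
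\[
v_j(y)=\max\{v(z):R(z,y)\ge\delta_j\}.
\]
This is non-decreasing in $j$. It lies in $[-Cs,s]$, since $z=y$ is allowed. So for some $j\le J$,
\begin{equation}\label{eq:stable}
v_{j+1}(y)\le v_j(y)+\eta s .
\end{equation}
Let the \emph{witness} $z(y)$ attain $v_j(y)$. Then $|z(y)|\ge\delta_j$ and $\Delta^0(z(y))\le Cs$. Choose a positive multiple $u$ of $\eta s$ with $u-2\eta s\le\Delta^0(z(y))\le u$. Choose $r$ within $\delta_j'$ of $|z(y)|^2$ from a fixed finite grid in $[\delta_j^2,\bar t]$. We call $(j,u,r)$ the \emph{type} of $y$. The number of types is bounded.

\emph{Step 4: cells.} Fix a type and put $\beta=\bar\alpha(r)+\eta$. Among its witnesses choose a maximal $\delta_j'$-code $z_1,\dots,z_n$. Lemma~\ref{lem:average} gives $n\le e^{\beta uN}$. The points of this type fall into $2n$ classes, according to an index $i$ and a sign for which $\pm R(z(y),z_i)\ge\delta_j'$.

Apply Proposition~\ref{prop:chaos} with $\Phi=\tD_m(\cdot-m)$ and $B=m+\{z:\pm R(z,z_i)\ge\delta_j'\}$. It shows that a maximal $\gamma_j$-code in a class has at most $K_j$ members. So each class is covered by $2K_j$ half-spaces $\{R(\cdot,e)\ge\gamma_j\}$ with $|e|\le1$. This divides the type into at most $4K_je^{\beta uN}$ \emph{cells}, each inside one such half-space.

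Let $z$ be in the convex hull of a cell. Then $|z|\ge\gamma_j$, so some $y$ in the cell has $R(z,y)\ge|z|^2\ge\delta_{j+1}$. By \eqref{eq:stable}, $v(z)\le\frac s2\varphi(r)-u+C\eta s$. Together with \eqref{eq:phi} this gives
\[
\frac s2\Gamma_\beta(|z|^2)-\Delta^0(z)\le\frac s2\Psi(r)-u+C\eta s .
\]

\emph{Step 5: counting.} Call a cell occupied if it contains a point with $\Delta^s\le\eps'$. Apply Lemma~\ref{lem:moment} with $\iota=\eta s$ to the convex hull of each cell. Given $X_0$, the expected number of occupied cells of our type on $\cG$ is at most
\[
4K_j\exp\Big(N\Big[\beta u+\beta\Big(\eps'+\frac s2\Psi(r)-u\Big)+C\eta s\Big]\Big)
\le\exp\big(N\eps[\beta_1+CL(\eta+\delta+s)]\big),
\]
by \eqref{eq:L}. For small $\eta,\delta,\eps$ the last bracket is less than $\beta_0$. By \eqref{eq:bessel}, each cell contains boundedly many members of a $\delta$-code. Markov's inequality completes the proof.
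\end{proof}

\subsection{Adding the Levels}

\begin{proposition}\label{prop:upper}
Let $q<q'$ lie in $S$ and let $\beta>x(q)$. There is $\delta>0$ such that for all sufficiently small $c>0$ the following holds w.h.p. Let $(\sigma^i)$ be any family of at least $e^{cN}$ points with $||\sigma^i|^2-q'|\le\delta$ and $|R(\sigma^i,\sigma^j)-q|\le\delta$ for $i\ne j$. Then the barycenter $z$ of some exponentially large subfamily satisfies
\[
\Delta(z)\le\max_i\Delta(\sigma^i)-c/\beta .
\]
\end{proposition}

\begin{proof}
Choose $\beta_0\in(x(q),\beta)$ and $\eps\in(c/\beta,c/\beta_0)$. By Lemma~\ref{lem:select}, at least $c(\theta)e^{cN}$ of the points are $\theta$-diffuse about their barycenter $z$. Then $||z|^2-q|\le2\delta$, and the vectors $y^i=\sigma^i-z$ form a $7\delta$-code with $||y^i|^2-(q'-q)|\le7\delta$.

Consider a diffuse code of this size and shape at a deterministic center. For small $\delta$, Proposition~\ref{prop:fixed} shows that after projection fewer than $e^{\beta_0\eps N}$ of its members have band deficit at most $\eps$. This is a vanishing fraction, so the average deficit is at least $\eps-o_\theta(1)$. By transfer, $\avg_i\Delta_z(y^i)\ge\eps-o_\theta(1)$ at our center as well. This exceeds $c/\beta$ for small $\theta$.
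\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Choose $\beta_d>x(q_d)$ with $\sum_d\lambda_d/\beta_d>1$. Let $2\delta$ be an admissible tolerance in Proposition~\ref{prop:upper} for every triple $(q_d,q_{d+1},\beta_d)$. Given a $(\vec k,\delta,\eps)$-tree, we find for each vertex $u$ a point $z^u$ in the convex hull of the leaves below it, with
\[
||z^u|^2-q_{|u|}|\le2\delta,\qquad\Delta(z^u)\le\eps-\sum_{d\ge|u|}\lambda_d\eps/\beta_d .
\]
At a leaf take $z^u=\sigma^u$. At any other vertex, the points assigned to its children have mutual overlaps within $\delta$ of $q_{|u|}$, by convexity. Proposition~\ref{prop:upper} then provides $z^u$. At the root we obtain a deficit bounded above by a negative constant, contradicting \eqref{eq:omega}.
\end{proof}

\section{Building the Tree: Proof of Theorem~\ref{thm:main}(a)}\label{sec:tree}

\subsection{The Children of One Vertex}

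Let $a<b$ lie in $S$, and put $\ell=b-a$. Given $m\in\cS(a)$ and a slice $V$ at $m$, write $Y=V\cap\cS(\ell)$ and $Y(p,\rho)=\{y\in Y:|y-p|\le\rho\}$. We first show that a small ball gains no more from a field than the amount in Lemma~\ref{lem:newton}.

\begin{lemma}\label{lem:ball}
For $\eta>0$ there is $\rho_0>0$ such that, for every $A$, all small $h$ and every $K$, the following holds w.h.p. Let $V$ be an $h^3$-slice of codimension at most $K$ at any $m\in\cS(a)$. If $\rho\le\rho_0$ and $p\in Y$ has $\Delta_m(p)\le Ah^2$, then
\[
\E_g\sup_{y\in Y(p,\rho)}\{hR(g,y)-\Delta_m(y)\}\le\tfrac12h^2\hx(b)+\eta h^2-\inf_{Y(p,2\rho)}\Delta_m .
\]
\end{lemma}

\begin{proof}
Call the left side $M$, so that $M\ge-Ah^2$. By Lemma~\ref{lem:noise}, there is $z\in\conv Y(p,\rho)$ with
\begin{equation}\label{eq:M}
M\le\cQ_{b',b}(\xi,h)-(E(b)-E(b'))-\Delta_m(z)+h^3,\qquad b'=a+|z|^2\in[b-\rho^2,b].
\end{equation}

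Suppose $b$ is marginal. By Lemma~\ref{lem:var}(b), the minimizer of $\cQ_{b',b}$ has $\chi(b')\le\xi''(b')^{-1/2}\le\hx(b)+\eta$ for small $\rho_0$. So $\cQ_{b',b}(\xi,h)\le\cQ_{b',b}+h^2(\hx(b)+\eta)/2$. Lemma~\ref{lem:bands}(c) at $m+z$ gives $w\in V\cap z^\perp$ with $z+w\in Y(p,2\rho)$ and energy gain at least $\cQ_{b',b}-h^3$. Substituting into \eqref{eq:M} proves the claim.

Otherwise $E'(b)>\xi''(b)^{1/2}$. A constant trial function gives $\cQ_{b',b}(\xi,h)\le(b-b')\xi''(b)^{1/2}+Ch^2$. Since $\Delta_m(z)\ge-h^3$, inequality \eqref{eq:M} forces $b-b'=O(h^2)$ and $\Delta_m(z)=O(h^2)$. On $V$, the function $\Delta_m$ has a Lipschitz gradient and is at least $-h^3$. So its gradient along $V$ at $z$ is $O(h)$. Rescaling $z$ onto $Y$ therefore changes $\Delta_m$ by $O(h^3)$, and gives a point of $Y(p,2\rho)$. Finally, \eqref{eq:M} and Lemma~\ref{lem:var}(a) give $M\le h^2\hx(b')/2-\Delta_m(z)+h^3$.
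\end{proof}

\begin{proposition}\label{prop:lower}
Let $q<q'$ lie in $S$ with $x(q)>0$, and let $\delta,\eta>0$. There is $\gamma>0$ such that, for all sufficiently small $c>0$ and every $K$, the following holds w.h.p. Let $m\in\cS(q)$ have $\Delta(m)\le\gamma$, and let $V$ be a $c^2$-slice at $m$ of codimension at most $K$. Then $V\cap\cS(q'-q)$ contains a $\delta$-code of size at least $e^{cN}$ on which
\[
\Delta_m\le(1+\eta)\,c/x(q).
\]
\end{proposition}

\begin{proof}
Take $\eta_1$ small in terms of $\eta$. Shrink $\delta$ so that $\delta\le q'-q$ and Proposition~\ref{prop:upper} applies with $\beta=(1+\eta_1)x(q)$. Let $a=q$, and let $b\le q'$ be the first point of $S$ in $[a+\delta^2/4,1)$. Put
\[
\bar x=\frac1\ell\int_a^bx\ \ge x(q),\qquad u_0=\frac{h^2}2\big(\hx(a)-\hx(b)\big)=\frac{h^2}2\ell\bar x,\qquad\eta_2=\eta_1\ell\bar x .
\]
At the end we will take $h^2$ to be a fixed multiple of $c$, so $V$ is an $h^3$-slice.

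\emph{Step 1: the gain of the whole band.} Lemmas~\ref{lem:newton} and~\ref{lem:var}(b) give a move $v\in V$ from $m$ with $|v|=O(h)$. Extend $m+v$ to $\cS(b)$ by Lemma~\ref{lem:bands}(c), within $V$ and orthogonally to $v$ and $g$. By Lemma~\ref{lem:var}(d), the extension raises the deficit by $o(h^2)$. So with probability at least $1/2$ over $g$, some $y\in Y$ satisfies
\begin{equation}\label{eq:gain}
hR(g,y)-\Delta_m(y)\ge\tfrac12h^2\hx(a)-\eta_2h^2,\qquad\Delta_m(y)\le Ah^2,
\end{equation}
where $A$ does not depend on $h$.

\emph{Step 2: many separated points.} Let $\rho_0$ come from Lemma~\ref{lem:ball} for $\eta_2$, and put $\rho_j=6^{-j}\rho_0$. Let $\cN_{j,u}$ be a maximal $\rho_j$-separated subset of $Y\cap\{\Delta_m\le u\}$.

Suppose $y\in Y$ has $\Delta_m(y)\le Ah^2$. The numbers $\inf_{Y(y,\rho_j)}\Delta_m$ are monotone in $j$ and lie in $[-h^3,Ah^2]$. So there are $1\le j\le J=\lceil(A+1)/\eta_2\rceil$ and a multiple $u\in[0,(A+1)h^2]$ of $\eta_2h^2$ with
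\[
\inf_{Y(y,\rho_j)}\Delta_m\le u,\qquad\inf_{Y(y,6\rho_j)}\Delta_m\ge u-2\eta_2h^2 .
\]
Thus $y\in Y(p,2\rho_j)$ for some $p\in\cN_{j,u}$ such that $\Delta_m\ge u-2\eta_2h^2$ on $Y(p,4\rho_j)$. For such a $p$, Lemma~\ref{lem:ball} and Gaussian concentration bound the probability that \eqref{eq:gain} holds somewhere in $Y(p,2\rho_j)$ by
\[
\exp\big(-N(u_0+u-4\eta_2h^2)^2/(2h^2\ell)\big).
\]
These probabilities sum to at least $1/2$, and there are boundedly many pairs $(j,u)$. So some $\cN=\cN_{j,u}$ has size exponentially larger than $e^{c_uN}$, where
\[
c_u=\frac{(u_0+u-5\eta_2h^2)^2}{2h^2\ell}=\frac{\bar xu_0}4\Big(1+\frac u{u_0}-10\eta_1\Big)^2 .
\]

\emph{Step 3: from separation to orthogonality.} Put $\rho=\rho_J$. We claim that for each unit vector $e$, boundedly many $p\in\cN$ have $R(p,e)\ge\delta/2$. Otherwise Lemma~\ref{lem:select} gives at least two of them that are $\theta$-diffuse about their barycenter $z$. Then $\delta^2/4\le|z|^2\le\ell-\rho^2/4$. Lemma~\ref{lem:bands}(a) gives $\Delta(m+z)\le\gamma+u+o_\theta(1)$. But $[a+\delta^2/4,b-\rho^2/4]$ is disjoint from $S$, so this contradicts \eqref{eq:omega} for small $\gamma,h,\theta$.

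Also, for each $p$ at most one $p'\in\cN$ has $|2m+p+p'|<\rho/2$. Greedy selection now gives a constant fraction of $\cN$ that is a $(\delta/2)$-code and satisfies $|R(m+p,m+p')|\le b-\rho^2/8$ for $p\ne p'$.

If $b=q'$, this is our code. If $b<q'$, then $\xi''$ is not a monomial by Lemma~\ref{lem:var}(e). Let $\kappa=\min(\rho^2/16,\delta/4)$. For each selected $p$, Lemma~\ref{lem:bands}(c) and Proposition~\ref{prop:chaos} give $w\in V\cap p^\perp\cap\cS(q'-b)$ that is $\kappa$-clean at $m+p$ and has $\Delta_m(p+w)\le u+h^3$. For two such pairs, cleanliness gives $|R(w,p')|<\kappa$ and $|R(w',p)|<\kappa$. It follows that $|R(m+p'+w',m+p)|\le b-\kappa$, and cleanliness now gives $|R(w,p'+w')|<\kappa$. So the vectors $p+w$ form a $\delta$-code.

\emph{Step 4: the value of $u$.} In both cases we have a $\delta$-code in $V\cap\cS(q'-q)$, of size at least $e^{c_uN}$, on which $\Delta_m\le u+h^3$. Its barycenters lie in $V$, where $\Delta_m\ge-h^3$. So Proposition~\ref{prop:upper} gives $c_u\le(1+\eta_1)\bar x(u+2h^3)$. With $t=u/u_0$ and $h$ small, this implies
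\[
(1+t-10\eta_1)^2\le4(1+\eta_1)(t+\eta_1).
\]
Hence $|t-1|=O(\sqrt{\eta_1})$. For an absolute constant $C$, we get $c_u\ge(1-C\sqrt{\eta_1})\bar xu_0$ and $u+h^3\le(1+C\sqrt{\eta_1})u_0$. Choose $h$ so that $(1-C\sqrt{\eta_1})\bar xu_0=c$.
\end{proof}

\subsection{The Pure States}

We need the number of replicas in \eqref{eq:pure} not to depend on the energy error.

\begin{lemma}\label{lem:pure}
For $\delta\in(0,1)$ there is $c_0>0$ such that w.h.p., for all $m\in\cS(q_D)$ and $k\le e^{c_0N}$, the left side of \eqref{eq:pure} at $m$ is at least $\cP(\xi)-\Delta(m)-o(1)$. If $q_D$ is not marginal, one can take $c_0=\delta^2/C$.
\end{lemma}

\begin{proof}
By the generalized H\"older inequality \cite{Fin92}, the left side of \eqref{eq:pure} is non-increasing in $k$. So let $k=\lceil e^{c_0N}\rceil$. At a deterministic center, rescale $\sH_m$ from $\cS(1-q_D)$ to the unit sphere. Let $\zeta$, $Z$ and $\mu$ be its mixture, partition function and Gibbs measure. By \cite[Proposition 4.3]{HS} this model is strictly replica symmetric, and w.h.p.
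\[
N^{-1}\log Z+o(1)=\tfrac12\zeta(1)=\cP(\xi)-E(q_D)-\tfrac12\log(1-q_D).
\]
By \cite[Proposition 3.1]{HS}, for each $t>0$ there is $c>0$ with the following property. Apart from points contributing at most $e^{-cN}\E Z$ to $\E Z$, each point $\sigma$ is such that the partition function restricted to $\{|R(\cdot,\sigma)|\ge t\}$ is at most $e^{-cN}\E Z$. Markov's inequality then gives, w.h.p.,
\begin{equation}\label{eq:RS}
\mu^{\otimes2}(|R|\ge t)\le e^{-c'(t)N}\quad\text{with }c'(t)>0 .
\end{equation}
If $q_D$ is not marginal, then $\zeta''(0)<1$. So $\zeta(r)+\frac12\log(1-r^2)\le-r^2/C$ on a fixed neighborhood of $0$. Use the second moment of $Z$ for overlaps in that neighborhood and \eqref{eq:RS} outside it. This gives $c'(t)\ge t^2/C$.

Let $c_0=c'(\delta/2)/3$. By \eqref{eq:RS}, $k$ samples from $\mu$ form a $(\delta/2)$-code with probability $1-o(1)$. Their mean squared overlap is $o(1)$, so they are also $\theta$-diffuse for any fixed $\theta$. Thicken the band by $\theta$ in the direction of $m$. The thickened band has measure $\exp(N(\frac12\log(1-q_D)+o_\theta(1)))$. Thus the normalized logarithm in \eqref{eq:pure}, restricted to tuples that are $C\theta$-diffuse about $m$, is at least $\sH(m)+\cP(\xi)-E(q_D)-o_\theta(1)$.

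After subtracting $\sH(m)$, this restricted quantity has the same Lipschitz bound in the Gaussian disorder as $U$ in Lemma~\ref{lem:uc}. It is also Lipschitz in $m$, as one sees by rotating the band. So the bound transfers to all $m\in\cS(q_D)$.
\end{proof}

\subsection{Assembling the Levels}\label{subsec:assemble}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Since $\Lambda<1$, we have $x(q_0)>0$. Choose $\eta$ with $(1+\eta)^2\Lambda\le1-2\eta$. Choose $\kappa$ so that $2D\kappa$ is less than $\delta$ and than every $q_{d+1}-q_d$. If $D\ge2$, then $\xi''$ is not a monomial by Lemma~\ref{lem:var}(e), and we let $\gamma=\gamma(\kappa)$ come from Proposition~\ref{prop:chaos}. If $D=1$, let $\gamma=\kappa$.

By \eqref{eq:omega}, there is a root with deficit at most $\eta\eps$. At each vertex $u$ of depth $d<D$, use Lemma~\ref{lem:bands}(b) to choose an $\eps^3$-slice $V_u$ of bounded codimension. We take it inside the slice of the parent of $u$. Proposition~\ref{prop:lower}, with $c=(1+\eta)\lambda_d\eps$, gives a $\gamma$-code in $V_u$. If $d\ge1$, delete the boundedly many members that are not $\kappa$-clean at $\sigma^u$. Add $k_d$ of the remaining members to $\sigma^u$ to obtain its children. All deficits are at most $(1-\eta)\eps$, and Lemma~\ref{lem:pure} gives \eqref{eq:pure}.

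We show by induction that the overlap errors up to depth $d$ are at most $2d\kappa$. Let $y$ be the increment from a vertex $u$ of depth $d$ to one of its children. It suffices to prove $|R(y,\sigma^v)|\le\kappa$ for every $v$ of depth at most $d+1$ other than that child. This holds by construction if $v$ is $u$ or another child of $u$, which covers $d=0$. For any other $v$ of depth at most $d$, we have $|R(\sigma^v,\sigma^u)|\le q_{d-1}+2d\kappa\le q_d-\kappa$, so cleanliness applies. Finally, let $v$ be a child of $u'\ne u$ with $|u'|=d$. The previous case, applied to the increment of $v$, gives $|R(\sigma^v,\sigma^u)|\le q_{d-1}+(2d+1)\kappa\le q_d-\kappa$. So cleanliness applies again.
\end{proof}

\section{Improving the Overlap Error}\label{sec:precision}

\subsection{General Mixtures}

We show that an exponentially large code comes close to a bounded dilate of any convex set of substantial Gaussian measure. Imposing many linear constraints through such a set is an idea from discrepancy theory; see for instance \cite{Rot17}.

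\begin{lemma}\label{lem:convex}
For $c,\eta>0$ there is $A$ such that the following holds for large $N$. Let $(y^i)$ be an $(\eta^2/8)$-code of size at least $e^{cN}$ in a subspace $V$. Let $\cK\subseteq V$ be closed and convex, contain $0$, and have standard Gaussian measure in $V$ greater than $e^{-N/(2A^2)}$. Then some $y^i$ is within distance $\eta$ of $A\cK$.
\end{lemma}

\begin{proof}
Otherwise there are unit vectors $e^i\in V$ with $R(e^i,y^i)\ge\eta+A\sup_{\cK}R(e^i,\cdot)$. In particular $R(e^i,y^i)\ge\eta$, and $R(e^i,\cdot)\le1/A$ on $\cK$. If $|e^i-e^j|\le\eta/2$, then $R(e^j,y^i)\ge\eta/2$. By \eqref{eq:bessel}, this holds for at most $8/\eta^2$ indices $i$ for each $j$. So a constant fraction of the $e^i$ are $(\eta/2)$-separated. Sudakov's inequality gives $\E\max_iR(g,e^i)\ge2/A$ for a suitable $A=A(c,\eta)$. By concentration, the measure of $\cK$ is at most $\P(\max_iR(g,e^i)\le1/A)\le e^{-N/(2A^2)}$.
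\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precision}]
Take $\eta$ small in terms of $\eps$, and start from a root with deficit at most $\eta$. We add vertices one at a time. To add a child to $m\in\cS(q_d)$, let $V=m^\perp$. Lemma~\ref{lem:bands}(c) gives an exponentially large $(\eta^2/8)$-code in $V\cap\cS(q_{d+1}-q_d)$ on which $\Delta_m\le\eta$. Let $\tau^1,\dots,\tau^n$ be the projections to $V$ of the root and of all earlier increments, so that $n\le2k^D$. Put
\[
\cK=\big\{y\in V:|R(y,\tau^j)|\le t/\sqrt N\text{ for all }j\big\},\qquad t^2=2\log(2+5A^2n/N).
\]
By \v Sid\'ak's inequality \cite{Sid67}, $\cK$ has measure at least $(1-e^{-t^2/2})^n>e^{-N/(2A^2)}$. So some point of $A\cK$ is within $\eta$ of the code. Rescale it to $\cS(q_{d+1}-q_d)$, by a factor of at most $2$, and use it as the new increment. It has $\Delta_m\le C\eta$. Its overlaps with the root and with all earlier increments are at most $2At/\sqrt N$ in absolute value. Expanding $R(\sigma^u,\sigma^v)$ in increments proves the first claim.

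For the second claim, let $P$ be the projection onto the span of the $\tau^j$, and take $\cK=\{y\in V:|Py|\le\eta/A\}$. If $n\le\eta^2N/(2A^2)$, its measure is at least $1/2$ by Markov's inequality. So some member of the code is within $2\eta$ of $V\cap\ker P$, and we proceed in the same way.
\end{proof}

\subsection{The Crossover for Non-Marginal Models}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The upper bound in (a) follows from Theorem~\ref{thm:main}(b), because $c_*$ is non-decreasing in $\delta$. The upper bound in (b) is \eqref{eq:alon}. The lower bound in (b) follows from (a), because $c_*$ is non-decreasing in $\eps$. It remains to prove the lower bound in (a).

For $a\in\{q_0,\dots,q_{D-1}\}$ we have $E'(a)>\xi''(a)^{1/2}$, while a constant trial function gives $\cQ_{a,a+t}\le t\,\xi''(a+t)^{1/2}$. So there are $c_1,\delta_0>0$ such that every $\iota$-slice $V$ at a point $m\in\cS(a)$ satisfies
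\begin{equation}\label{eq:growth}
\Delta_m(y)\ge c_1|y|^2-\iota\qquad\text{for }y\in V,\ |y|^2\le5\delta_0 .
\end{equation}
Fix $\lambda<\lambda_*$. For small $\eps$, build the tree of Subsection~\ref{subsec:assemble} with all $\lambda_d=\lambda$ and overlap error $\delta_0$. The slices are nested, so all descendants of a vertex $w$ lie in $\sigma^w+V_w$.

Consider at least $1/\delta_0$ vertices that descend from $w$ through distinct children and are $\theta$-diffuse about their barycenter $z$. Then $z-\sigma^w\in V_w$ and $|z-\sigma^w|^2\le5\delta_0$. For small $\theta$, Lemma~\ref{lem:bands}(a) and \eqref{eq:omega} give $\Delta(z)-\Delta(\sigma^w)\le2\eps$. By \eqref{eq:growth},
\begin{equation}\label{eq:close}
|z-\sigma^w|\le C_1\sqrt\eps,\qquad C_1=\sqrt{3/c_1}.
\end{equation}

We claim that for each unit vector $e$, boundedly many increments $y$ of the whole tree have $R(y,e)>2C_1\sqrt\eps$. Otherwise, by the pigeonhole principle, many of the corresponding vertices have the same depth and descend from one vertex $w$ through distinct children. Apply Lemma~\ref{lem:select} to the pairs (vertex, parent), scaled into the unit ball of $\mathbb R^{2N}$. We may then assume that both the vertices and their parents are $\theta$-diffuse about their barycenters. The parents either all equal $w$ or descend from it through distinct children. By \eqref{eq:close}, both barycenters are within $C_1\sqrt\eps$ of $\sigma^w$. So the average increment has norm at most $2C_1\sqrt\eps$, a contradiction.

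Join two vertices if their increments have overlap larger than $2C_1\sqrt\eps$ in absolute value. By the claim, this graph has degree at most some $K$ independent of $N$. Mark each vertex independently with probability $1/2$, and retain the marked vertices that have no marked neighbor. Among the $k$ children of a given vertex, the expected number retained is at least $2^{-K-1}k$. By the bounded differences inequality, at least half this many are retained, except with probability $e^{-\Omega(k)}$. So this holds at all vertices at once for some marking.

We obtain a subtree with branching number a constant multiple of $e^{\lambda\eps N}$ and overlap error at most $2D^2C_1\sqrt\eps$. If $\eps\le\delta^2/C$ with $C$ large, this error is at most $\delta$, and Lemma~\ref{lem:pure} gives \eqref{eq:pure}. The constant $C$ does not depend on $\lambda$, so letting $\lambda\uparrow\lambda_*$ completes the proof.
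\end{proof}

\end{document}
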